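# Stability and instability of waves on extreme Reissner–Nordström from two identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Aretakis's boundedness, decay, non-decay and blow-up theorems for the wave equation on extreme Reissner–Nordström. It rests on two multiplier identities. The first is a Morawetz identity whose bulk is pointwise nonnegative, with no decomposition into spherical harmonics. The second uses the horizon charge, extended off the horizon, as a multiplier. It gives the horizon estimates of every order and, after an inversion, the weighted estimates at null infinity.

## 1. Introduction

Aretakis [1] (published as [2, 3]) proved that solutions of $\Box_g\psi=0$ on extreme Reissner–Nordström are bounded and decay up to and including the horizon $\mathcal H^+$. He also proved that, for a generic solution of angular frequency $l$, the transversal derivative of order $l+1$ does not decay along $\mathcal H^+$, and all higher ones blow up. The result is stated as Theorems 1–9 of [1]. We prove all nine.

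**Previous proofs.** There are three main ingredients.

- *A Morawetz estimate.* The construction in [1] combines several currents and treats $l=0$ separately. The simplest proof I know is due to Holzegel, Mavrogiannis and Velozo Ruiz [4]; see also [5, §4.4]. They use the multiplier $(1-2M/r)(1+4M/r-4M^2/r^2)^{1/2}\partial_{r^*}$. Positivity is checked by an auxiliary Hardy identity for the spherical mean and by the Poincaré inequality for the remainder.
- *Estimates for $k$ transversal derivatives when $l\ge k$.* In [1, §§10–12, 14], the cases $k=0$, $k=1$ and $k\ge2$ have separate proofs. For $k=1$ there are seven error integrals, and for $k\ge2$ there are six families of them. Horizon terms without a sign need a further argument when $l=k$. Apetroaie [6] treats the analogous problem for gravitational and electromagnetic perturbations.
- *Weighted estimates at both ends.* These follow the $r^p$ method of Dafermos and Rodnianski [7]. Angelopoulos, Aretakis and Gajic [8] extended them and obtained sharp asymptotics under stronger assumptions on the data.

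**What is new.**

1. For the unknown $\sqrt{r-M}\,\psi$, the plain multiplier $(1-2M/r)\partial_{r^*}$, with an explicit zeroth-order term, gives a diagonal nonnegative bulk. The only inequality to check is $37^2<4\cdot17\cdot21$.
2. The multiplier $\partial_r^k\big(r\partial_r(r\psi)\big)-\partial_v\partial_r^k\psi$ treats every $k\ge0$ by one computation. Its horizon flux is nonnegative for $l\ge k$, including $l=k$. Near the horizon its errors are absorbed by Cauchy–Schwarz, with no further integration by parts.
3. The instability follows from these two identities alone, without decay rates or weighted estimates at infinity (§5).

The compact formula for the horizon charge appears in Lucietti, Murata, Reall and Tanahashi [9]. The inversion is due to Couch and Torrence [10] and was applied to this problem in [9, 11]. Dain and Dotti [12] also use the isotropic radius $r-M$. The steep weight in §4 imitates the redshift construction [13], and the interpolation arguments in §7 follow [1].

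The only estimates we quote are Hardy's inequality, Sobolev embeddings and interior elliptic regularity.

## 2. Setting and statement

Scale so that $M=1$. Put $x=r-1$ and $D=x^2/r^2$, so that
$$g=-D\,dv^2+2\,dv\,dr+r^2g_{\mathbb S^2},\qquad \mathcal H^+=\{x=0\}.$$
Let $T=\partial_v$, $Y=\partial_r$, $r^*=x-x^{-1}+2\log x$ and $t=v-r^*$. Then $\partial_{r^*}=T+DY$. Write $\phi=r\psi$, $\psi_k=Y^k\psi$ and $\psi_{-1}=0$.

The operators $\nabla$ and $\Delta$ belong to the unit sphere. **Quadratic expressions such as $f^2$ and $|\nabla f|^2$ are always integrated over the unit sphere.** The supremum over the sphere is denoted $|f|_\infty$. We write "$\ell\ge k$" if $\psi$ has no spherical harmonics of degree below $k$.

The slices are $\Sigma_\tau=\{v-h(x)=\tau\}$. Put $\eta=dh/dx$, so that $\partial_\rho=Y+\eta T$ is tangent to them. As in [1], there are two types.

- **(a)** Spacelike and asymptotically flat: $h$ is smooth, $\eta\simeq1$, $2-D\eta\simeq1$, and $d\eta/dx$ is bounded.
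- **(b)** As in (a) for $r\le R$, where $R>2$, and outgoing null ($\eta=2/D$) for $r>R$.

Solutions are real and smooth up to $\mathcal H^+$, and satisfy $r\psi^2\to0$ at infinity on $\Sigma_0$. The initial norms that we use are assumed finite. As in [1], the estimates extend to less regular data by density.

Define
$$E[\psi](\tau)=\int_{\Sigma_\tau}\Big(x^2(\partial_\rho\psi)^2+|\nabla\psi|^2+r^2\eta(2-D\eta)(T\psi)^2\Big)dx,$$
which is twice the flux of the $T$-energy. Set
$$e[f]=(Yf)^2+(Tf)^2+|\nabla f|^2+f^2,\qquad b[f]=x(Yf)^2+(Tf)^2+|\nabla f|^2+f^2,$$
$$N_k=\sum_{j=0}^k\Big(E[T^j\psi]+\int_0^{1/2}e[\psi_j]\,dx\Big),\qquad N_{-1}=E[\psi].$$
Thus $N_0$ is equivalent to the non-degenerate energy.

On slices of type (b), put $W_0=E$ and, for $p=1,2$,
$$W_p[\psi]=E[\psi]+\int_0^{1/2}x^{2-p}(Y\phi)^2dx+\int_{r\ge R}r^p(\partial_\rho\phi)^2dx.$$
The norms for the decay estimates are
$$A_{-1}=W_1[\psi]+E[T\psi],\qquad B_{-1}=W_2[\psi]+W_1[T\psi]+E[T^2\psi],$$
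$$A_k=N_{k+1}+\sum_{j=0}^kW_1[T^j\psi],\qquad B_k=A_{k+1}+\sum_{j=0}^kW_2[T^j\psi]\qquad(k\ge0).$$
A star on a norm means that it is summed over $\Omega^\alpha\psi$ with $|\alpha|\le2$, where $\Omega$ ranges over the rotation fields.

We write $\iint=\int_0^\infty d\tau\int dx$. Norms on the right of an estimate are evaluated at $\tau=0$ unless a time is shown. Constants depend only on $\Sigma_0$, $k$ and the radii involved. By time translation, any slice can serve as the initial one.

**Theorem.** The numbers in brackets refer to the theorems of [1].

**A. Integrated decay [Thm 1].** With $y=1-2/r$,
$$\iint\Big(y^2(T\psi)^2+(\partial_{r^*}\psi)^2+\frac{y^2x}{r^2}|\nabla\psi|^2+\frac{x^2}{r^4}\psi^2\Big)\lesssim E[\psi],\tag{1}$$
$$\iint\Big((T\psi)^2+\frac{x}{r^2}|\nabla\psi|^2\Big)\lesssim E[\psi]+E[T\psi].\tag{2}$$
Moreover $\iint r^{-2}\psi^2\lesssim N_0$. If $\ell\ge1$, then $\iint\big((Y\psi)^2+(T\psi)^2+r^{-1}|\nabla\psi|^2\big)\lesssim N_1$.

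**B. Horizon estimates [Thms 2, 4].** If $\ell\ge k\ge0$, then
$$\sup_\tau N_k(\tau)+\sum_{j=0}^k\iint_{x\le1/2}b[\psi_j]+\int_{\mathcal H^+}\Big((T\psi_k)^2+|\nabla\psi_k|^2-k(k+1)\psi_k^2\Big)d\tau\lesssim N_k.$$
If $\ell\ge k+1$, the horizon integrand also controls $|\nabla\psi_k|^2$.

**C. Conservation laws and instability [Thms 3, 9].** Let $\psi$ have fixed angular frequency $l$. On $\mathcal H^+$, each $\psi_j$ with $j<l$ is a linear combination of $T\psi_0,\dots,T\psi_{j+1}$ with constant coefficients. The quantity
$$H_l=\psi_{l+1}+(2l+1)\psi_l+l^2\psi_{l-1}$$
is conserved along the generators. For generic data it is nonzero almost everywhere on $\mathbb S^2$. For every $m\ge1$, uniformly on $\mathbb S^2$,
$$\lim_{\tau\to\infty}\tau^{1-m}\psi_{l+m}\big|_{\mathcal H^+}=\Big(-\frac12\Big)^{m-1}\frac{(2l+m)!}{(2l+1)!}\,H_l.\tag{3}$$
If $H_l\not\equiv0$ and $k\ge l+1$, the non-degenerate energy of $\psi_k$ on $\Sigma_\tau\cap\{x\le\varepsilon\}$ tends to infinity for every $\varepsilon>0$.

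**D. Energy decay [Thm 5].** On slices of type (b), $E(\tau)\lesssim B_{-1}\tau^{-2}$. For $k\ge0$,
$$N_k(\tau)\lesssim A_k\tau^{-1}\ \text{ if }\ell\ge k+1,\qquad N_k(\tau)\lesssim B_k\tau^{-2}\ \text{ if }\ell\ge k+2.$$

**E. Pointwise boundedness [Thm 6].** We have $|\psi|_\infty^2\lesssim N_0^*$. On slices of type (a), also $|\psi|_\infty^2\lesssim N_1$.

**F. Pointwise and higher-order decay [Thms 7, 8].** Take slices of type (b), $R_0>1$ and $\tau\ge1$. For $r\ge R_0$,
$$|\psi|_\infty^2\lesssim B_{-1}^*\min(r^{-1}\tau^{-2},\,r^{-2}\tau^{-1}).$$
For $r\le R_0$,
$$|\psi|_\infty^2\lesssim\begin{cases}\big(B_{-1}^*+A_0^*+N_0[T\psi]+\sup_{\Sigma_0}|Y\psi|_\infty^2\big)\,\tau^{-4/3}&\text{always},\\ (B_{-1}^*+A_0^*)\,\tau^{-3/2}&\text{if }\ell\ge1,\\ B_0^*\,\tau^{-2}&\text{if }\ell\ge2.\end{cases}$$
In the same region the following rates hold, with constants bounded by norms of the data:

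| | $\ell\ge k$ | $\ell\ge k+1$ | $\ell\ge k+2$ |
|---|---|---|---|
| $\int_{r\le R_0}e[\psi_k]\,dx$ | $1$ | $\tau^{-1}$ | $\tau^{-2}$ |
| $\lvert\psi_k\rvert_\infty$ | $\tau^{-1/4}$ | $\tau^{-3/4}$ | $\tau^{-1}$ |

**Comparison with [1].** The spacetime volume form is $r^2\,d\tau\,dx\,d\omega$, and the angular gradient of [1] is $r^{-1}\nabla$. Our $N_k$ is bounded by the right side of Theorem 4 there. Our $B_{-1}$, $A_0$, $B_0$ are bounded by the norms $E_1$, $E_2$, $E_3$ there. The general pointwise rate $\tau^{-2/3}$ improves the rate $\tau^{-3/5}$ of Theorem 7 under the same hypotheses. We do not treat the refinements added in [2, 3].

In two places the summary in §4 of [1] differs from what the body of [1] proves, and we follow the body.

- Theorem 1(2) and (3) omit a factor $\sqrt D$ on the angular term. The factor is present in §9 of [1] and in [2].
- Theorem 1(4) and the second bound of Theorem 6 express the second-order norm through the normal derivative $n\psi$. They are proved with the energies of $\psi$, $T\psi$ and $Y\psi$, which bound $N_1$. The energies of $\psi$ and $n\psi$ alone do not control $H^2$ up to the boundary of $\Sigma_0$, as harmonic data with $n\psi=0$ show.

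## 3. The first identity

Let $w=r^2/x$. In static coordinates the wave equation is $w^2\partial_t^2\psi=\partial_x(x^2\partial_x\psi)+\Delta\psi$. With $s=\log x$ and $u=x^{1/2}\psi$, it becomes
$$w^2u_{tt}-u_{ss}-\Delta u+\tfrac14u=0,\qquad w=4\cosh^2(s/2).\tag{4}$$
In this section a prime denotes $d/ds$. We have $y=\tanh(s/2)$. Put $z=1-y^2=4/w$ and $V=|\nabla u|^2+\frac14u^2$. Then
$$w'=yw,\qquad y'=\tfrac12z,\qquad z'=-yz,\qquad (z^n)''=n^2z^n-n(n+\tfrac12)z^{n+1}.$$

For an identity $\partial_tP-\partial_sF+K=0$, the flux through a curve $dt=\theta w\,ds$ is $\int(P+\theta wF)\,ds$. When $|\theta|\le1$, the integrand is a convex combination of $P\pm wF$. Null curves have $\theta=\pm1$, and $\Sigma_\tau$ has $\theta=D\eta-1$. We integrate over the compact regions $\{0\le\tau\le\tau_1,\ t\pm r^*\le n\}$ and let $n\to\infty$.

**Energy.** Multiplying (4) by $u_t$ gives $K=0$ and
$$P\pm wF=\tfrac12\big((wu_t\pm u_s)^2+V\big).\tag{5}$$
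The null fluxes are nonnegative. Hence twice the flux through $\Sigma_\tau$, namely
$$\int_{\Sigma_\tau}\Big((x\partial_\rho u)^2+(1-\theta^2)w^2u_t^2+V\Big)ds,\tag{6}$$
is nonincreasing in $\tau$.

Since $(x\partial_\rho u)^2+\frac14u^2=x^3(\partial_\rho\psi)^2+\frac12x\partial_\rho(u^2)$, the integral (6) equals $E$ whenever $u^2\to0$ at both ends. This holds on $\Sigma_0$ by assumption. It holds on $\Sigma_\tau$ because finiteness of (6) puts $u$ in $H^1(ds)$. Using the one-dimensional Sobolev inequality for the last bound, we obtain
$$E(\tau)\le E(0),\qquad \int_{\Sigma_\tau}\psi^2dx\le4E(\tau),\qquad \sup_{\Sigma_\tau}x\psi^2\lesssim E(\tau).\tag{7}$$

**The Morawetz identity.** Multiply (4) by $\alpha(s)u_s+\beta(s)u$. The product rule gives
$$P=w^2u_t(\alpha u_s+\beta u),\qquad F=\tfrac12\alpha(w^2u_t^2+u_s^2-V)+\beta uu_s-\tfrac12\beta'u^2,$$
$$K=(y\alpha+\tfrac12\alpha'-\beta)w^2u_t^2+(\beta+\tfrac12\alpha')u_s^2+(\beta-\tfrac12\alpha')V-\tfrac12\beta''u^2.$$
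Here
$$P\pm wF=\pm\tfrac12w\alpha\big((wu_t\pm u_s)^2-V\big)+w\beta u(wu_t\pm u_s)\mp\tfrac12w\beta'u^2.$$
If $\alpha$, $\beta$ and $\beta'$ are $O(z)$, this is bounded in absolute value by a multiple of (5). In that case the integral of $K\,dt\,ds$ over each of our regions is at most $CE(0)$.

Choose
$$\alpha=yz,\qquad \beta=\tfrac12z-\tfrac12z^2+\tfrac14z^3.$$
Then $\alpha'=\frac32z^2-z$ and $\beta''=\frac12z-\frac{11}4z^2+\frac{19}4z^3-\frac{21}8z^4$. Therefore
$$\boxed{K=4y^2u_t^2+\tfrac14z^2(1+z)\,u_s^2+y^2z\big(1-\tfrac14z\big)|\nabla u|^2+\tfrac1{16}z^2(17-37z+21z^2)\,u^2.}$$
We have $0<z\le1$, and the last quadratic is positive because $37^2<4\cdot17\cdot21$. Since $z=4x/r^2$, $z\partial_s=4\partial_{r^*}$ and $u^2ds=\psi^2dx$, this proves (1).

For (2), note that $y^2+z^2\gtrsim1$. So (1), applied to $\psi$ and to $T\psi$, bounds $\iint(T\psi)^2$. Next take $\alpha=0$ and $\beta=z^2$, for which $K\ge z^2|\nabla u|^2-16u_t^2-Cz^2u^2$. This bounds $\iint z^2|\nabla\psi|^2$. As $z=y^2z+z^2$, estimate (2) follows.

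**Interior estimate.** In the coordinates $(v,r)$ the wave equation is
$$2rY(rT\psi)+Y(x^2Y\psi)+\Delta\psi=0.\tag{8}$$
Substituting $Y=\partial_\rho-\eta T$ on the spacelike part of a slice gives
$$\partial_\rho(x^2\partial_\rho\psi)+\Delta\psi=r^2\big(c_1T^2\psi+c_2\partial_\rho T\psi+c_3T\psi\big),\tag{9}$$
with smooth bounded coefficients $c_i(x)$. It follows that, for every compact interval $I\subset(0,1)$,
$$\sup_\tau\int_I|\partial^{\le k+1}\psi|^2dx+\iint_{x\in I}|\partial^{\le k+1}\psi|^2\lesssim\sum_{j=0}^kE[T^j\psi].\tag{10}$$
Indeed, the case $k=0$ follows from (1) and (7). For $k\ge1$, derivatives containing a $T$ are covered by the case $k-1$ applied to $T\psi$. The derivatives tangent to $\Sigma_\tau$ are then bounded by interior elliptic regularity for (9), using the case $k-1$ on a slightly larger interval.

## 4. The second identity

From now on a prime denotes $Y$. Fix $k\ge0$ and put
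$$f=\psi_k,\qquad q=\psi_{k-1},\qquad \Lambda=-\Delta-k(k+1),\qquad Lf=(x^2f')'+2kxf'.$$
Applying $Y^k$ to (8) gives
$$2TQ+Lf-\Lambda f=0,\qquad Q=Y^k\big(rY(r\psi)\big)=r^2f'+(2k+1)rf+k^2q.\tag{11}$$
Assume $\ell\ge k$. Then $|f|_\Lambda^2:=f\Lambda f=|\nabla f|^2-k(k+1)f^2$ is nonnegative, and so is $|q|_\Lambda^2$.

Write
$$Q=r(rf)'+S=r^2f'+U,\qquad S=2krf+k^2q,\qquad U=rf+S.$$
We multiply (11) by $Q-Tf$. The products are
$$\begin{aligned}
2TQ\,(Q-Tf)&=T(Q^2)-\big(r^2(Tf)^2\big)'-2\,TS\,Tf,\\
-\Lambda f\,(Q-Tf)&=T\big(\tfrac12|f|_\Lambda^2\big)-\big(\tfrac12r^2|f|_\Lambda^2\big)'-S\Lambda f,\\
Lf\cdot r^2f'&=\big(\tfrac12r^2x^2f'^2\big)'+\big((2k+1)r^2x-rx^2\big)f'^2,\\
Lf\,(U-Tf)&=T\big(\tfrac12x^2f'^2\big)+\big(x^2f'(U-Tf)\big)'-x^2f'U'+2kxf'(U-Tf).
\end{aligned}$$
Add these to the trivial identity $0=T(f^2)-(xf^2)'+f^2+2xff'-2fTf$, and multiply by a weight $a(x)$. The result is
$$\boxed{T\big(a(P+\eta G)\big)-\partial_\rho(aG)+aK+a'G=0,}\tag{12}$$
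where now
$$\begin{aligned}
P&=Q^2+\tfrac12x^2f'^2+\tfrac12|f|_\Lambda^2+f^2,\\
G&=r^2(Tf)^2+\tfrac12r^2|f|_\Lambda^2+xf^2-x^2f'\big(\tfrac12r^2f'+U-Tf\big),\\
K&=\big((2k+1)r^2x-rx^2\big)f'^2+f^2-2fTf-2\,TS\,Tf-S\Lambda f\\
&\qquad-x^2f'U'+2xf'\big(f+k(U-Tf)\big).
\end{aligned}$$

**Proof of B.** Let $Z=(Tf)^2+|f|_\Lambda^2$, so that $b[f]\simeq xf'^2+f^2+Z$. Since $q'=f$, the function $U'$ is a combination of $f'$ and $f$. For $x\le1/2$, Cauchy–Schwarz gives
$$K\ge xf'^2+\tfrac12f^2-CZ-Cb[q]-Cx^{1/2}b[f],\qquad G\ge\tfrac12Z-Cx^2\big(e[f]+q^2\big).$$
We also have $xe[f]\le b[f]$ and $f'^2\lesssim Q^2+f^2+q^2$.

Fix $\lambda=2C+2$, and then take $\delta<1/4$ small. For $x\le2\delta$, with new constants $c,C>0$,
$$K+\lambda G\ge c\,b[f]-Cb[q],\qquad c\,e[f]-Cq^2\le P+\eta G\le C\big(e[f]+q^2\big).\tag{13}$$
On the horizon, $G\ge\frac12Z$.

Let $\chi\ge0$ be a cutoff equal to $1$ on $[0,\delta]$ and supported in $[0,2\delta)$. Integrating (12) with $a=\chi e^{\lambda x}$ gives
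$$\sup_\tau\int_0^\delta e[f]\,dx+\iint_{x\le\delta}b[f]+\int_{\mathcal H^+}Z\,d\tau\lesssim N_k+\sup_\tau\int_0^{2\delta}q^2dx+\iint_{x\le2\delta}b[q]+\iint_{\delta\le x\le2\delta}|G|.$$
The terms containing only $q$ vanish if $k=0$, and are bounded by the case $k-1$ otherwise. Estimate (10) bounds the last term and supplies the remaining region $\delta\le x\le1/2$. The energies $E[T^j\psi]$ are nonincreasing. This proves B by induction on $k$. ∎

**Proof of A.** We have proved (1) and (2). The other two estimates follow from these where $x\ge1/2$. Where $x\le1/2$, they follow from B with $k=0$ and $k=1$ respectively. ∎

We shall use the one-dimensional Sobolev inequality in the following form, valid on each slice for any $f$:
$$\sup_{x\le1/2}f^2\lesssim\Big(\int_0^{1/2}f^2dx\Big)^{1/2}\Big(\int_0^{1/2}e[f]\,dx\Big)^{1/2}.\tag{14}$$

## 5. The instability: proof of C

**Conservation laws.** For frequency $l$, equation (11) restricted to $\mathcal H^+$ reads
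$$2T\big(\psi_{k+1}+(2k+1)\psi_k+k^2\psi_{k-1}\big)=\big(l(l+1)-k(k+1)\big)\psi_k\qquad(k\ge0).\tag{15}$$
The cases $k<l$ give the first assertion of C. The case $k=l$ gives $TH_l=0$.

**Non-decay and blow-up.** For any interval $I$,
$$\iint_{x\in I}\big(f^2+(Tf)^2\big)<\infty\quad\Longrightarrow\quad\int_If^2dx\to0\ \text{ as }\tau\to\infty,\tag{16}$$
because $\int_If^2dx$ and its $\tau$-derivative are both integrable.

By B, (16) and (14), we have $\psi_j\to0$ on $\mathcal H^+$ for all $j\le l$. The convergence is uniform on $\mathbb S^2$, since the eigenspace is finite-dimensional. Hence $\psi_{l+1}\to H_l$, which is (3) for $m=1$.

Suppose (3) holds up to $m$, and call its constant $c_m$. For $k=l+m$, the right side of (15) is
$$-m(2l+m+1)\,c_mH_l\,\tau^{m-1}+o(\tau^{m-1}).$$
Integrate in $\tau$, and note that $\psi_k$ and $\psi_{k-1}$ are $O(\tau^{m-1})$. This gives (3) for $m+1$, with $c_{m+1}=-\frac12(2l+m+1)c_m$.

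**Blow-up of energy.** Let $k\ge l+1$ and $0<2\delta<\min(\varepsilon,1/2)$. The fundamental theorem of calculus, averaged over $x\in[\delta,2\delta]$, gives
$$\psi_k^2\big|_{x=0}\le\frac2\delta\int_\delta^{2\delta}\psi_k^2\,dx+4\delta\int_0^{2\delta}(\partial_\rho\psi_k)^2dx.$$
The first term on the right tends to zero by (10) and (16). By (3), the left side has lower limit at least $H_l^2$. Therefore
$$\liminf_{\tau\to\infty}\int_0^{2\delta}(\partial_\rho\psi_k)^2dx\ge\frac{H_l^2}{4\delta}.$$
The non-degenerate energy of $\psi_k$ on $\{x\le\varepsilon\}$ dominates this integral, uniformly in $\delta$. Letting $\delta\to0$ proves the claim.

**Genericity.** Let $\Theta$ be any spherical harmonic of degree $l$. Take data supported in $\{x\le1/2\}$, with $T\psi=0$, and with $\psi=x^{l+1}\Theta$ near $x=0$.

Since $\Sigma_0$ is noncharacteristic there, all derivatives of order at most $l$ vanish on $\Sigma_0\cap\mathcal H^+$. By (15) and its $T$-derivatives, so do the derivatives $T^iY^j\psi$ with $i,j\ge1$ and $i+j=l+1$. On that sphere, therefore,
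$$H_l=Y^{l+1}\psi=\partial_\rho^lY\psi=\partial_\rho^{l+1}\psi=(l+1)!\,\Theta.$$
So the linear map from data to $H_l$ is onto the eigenspace, and $H_l\equiv0$ only on a subspace of codimension $2l+1$. A nonzero spherical harmonic is real-analytic, hence nonzero almost everywhere. ∎

## 6. Energy decay: proof of D

**Lemma.** On slices of type (b), for $p=1,2$,
$$\sup_\tau W_p(\tau)\lesssim W_p,\qquad \int_0^\infty W_{p-1}(\tau)\,d\tau\lesssim W_p+E[T\psi].\tag{17}$$

*Proof. Near the horizon.* Use (12) with $k=0$, so that $f=\psi$, $q=S=0$ and $Q=r\phi'$. For $p=2$, take $a=\chi e^{\lambda x}$ and use the first inequality of (13). For $p=1$, take $a=\chi x$. The formulas for $K$ and $G$ give
$$xK+G=\big(1+O(x^{1/2})\big)\Big(\tfrac12x^2\psi'^2+(T\psi)^2+\tfrac12|\nabla\psi|^2+2x\psi^2\Big).$$
Hardy's inequality $\int g^2dx\le4\int x^2(\partial_\rho g)^2dx$, applied to a cutoff $g$ of $\psi$, then upgrades $x\psi^2$ to $\psi^2$ after integration.

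For small $x$ and any bounded $\eta\ge0$, we have
$$\phi'^2\lesssim P+\eta G\lesssim\phi'^2+\eta(T\psi)^2+|\nabla\psi|^2+\psi^2.$$
The integrals of the last three terms are bounded by $E$, and the cutoff error is bounded by (1). Hence, for small $\delta$,
$$\sup_\tau\int_0^\delta x^{2-p}\phi'^2dx+\iint_{x\le\delta}\Big(x^{3-p}\psi'^2+(T\psi)^2+|\nabla\psi|^2+\psi^2\Big)\lesssim E+\int_{\Sigma_0\cap\{x\le2\delta\}}x^{2-p}\phi'^2dx.\tag{18}$$
The spacetime integrand dominates the density of $W_{p-1}$ on $\{x\le\delta\}$, with $E$ written in the form (6).

This argument allows $\eta=0$. It also needs no regularity at $x=0$. Indeed, we may integrate over $\{t-r^*\le n\}$ and let $n\to\infty$. The flux through the added null boundary is a nonnegative multiple of
$$P+\frac2DG=U^2+\tfrac12(xf'+2wTf)^2+(\tfrac12+w^2)|f|_\Lambda^2+(1+2w)f^2\ge0,$$
so it can be dropped.

*Near infinity.* Equation (4) and the energy (6) are invariant under $s\mapsto-s$, provided the slices are reflected too. This is the Couch–Torrence inversion. It sends $x$ to $1/x$ and $r^*$ to $-r^*$, and it preserves $\phi=\sqrt w\,u$. The null parts of the slices become cones $v=\text{const}$, on which $\eta=0$.

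So (18) applies to the reflected solution. The inversion turns $\int x^{2-p}\phi'^2dx$ into $\int x^p(\partial_\rho\phi)^2dx$. This proves the part of (17) coming from $x\ge1/\delta$.

*In between.* On $\delta\le x\le1/\delta$, the contribution to $W_p$ is bounded by $E$. The time integral of the contribution to $W_{p-1}$ is bounded by (1) and (2). ∎

Let $k\ge-1$ and $\ell\ge k+1$. By (7), B and (17), we have $N_k(\tau)\lesssim N_k(\sigma)$ and $A_k(\tau)\lesssim A_k(\sigma)$ whenever $\sigma\le\tau$. Since $e[\psi_j]\le b[\psi_j]+b[\psi_{j+1}]$, the same estimates give
$$\int_\sigma^\infty N_k(\tau)\,d\tau\lesssim A_k(\sigma).\tag{19}$$
Consequently
$$\tau N_k(\tau)\lesssim\int_{\tau/2}^\tau N_k(\sigma)\,d\sigma\lesssim A_k(\tau/2)\lesssim A_k(0).\tag{20}$$

If $k\ge0$ and $\ell\ge k+2$, then (17), together with (19) for $k+1$, gives $\int_0^\infty A_k\,d\tau\lesssim B_k(0)$. For $k=-1$ this bound follows from (17) alone, with no restriction on $\ell$. In either case $\tau A_k(\tau/2)\lesssim B_k(0)$. Inserting this in (20) gives $N_k(\tau)\lesssim B_k(0)\tau^{-2}$. This proves D. ∎

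## 7. Pointwise estimates: proofs of E and F

Rotations commute with the equation, and $|f|_\infty^2\lesssim\sum_{|\alpha|\le2}(\Omega^\alpha f)^2$. For the starred estimates it therefore suffices to bound spherical $L^2$ norms. By (7) and (14), on $\Sigma_\tau$,
$$\psi^2\lesssim\frac{E(\tau)}x,\qquad \sup_{x\le1/2}\psi_k^2\lesssim\big(N_{k-1}(\tau)N_k(\tau)\big)^{1/2}\quad(k\ge0).\tag{21}$$

**Boundedness.** By (21), $\psi^2\lesssim N_0(\tau)$ everywhere on $\Sigma_\tau$. With B, this gives the first bound in E. It also gives the second bound for the spherical mean.

It remains to treat $\ell\ge1$ on slices of type (a), where $N_1(\tau)\lesssim N_1(0)$. On $\{x\le1/2\}$, the norm $N_1(\tau)$ controls $\partial_\rho^2\psi$ and $\nabla\partial_\rho\psi$ in $L^2$. By (9) it also controls $\Delta\psi$. The embedding $H^2([0,\frac12]\times\mathbb S^2)\subset L^\infty$ gives the bound there.

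For $x\ge1/2$, regard $(x,\omega)$ as polar coordinates on $\mathbb R^3$. Let $g$ be $\psi$ times a cutoff that vanishes for $x\le1/4$ and equals $1$ for $x\ge1/2$. The left side of (9) is $x^2\Delta_{\mathbb R^3}\psi$, so
$$\|g\|_{L^\infty}^2\lesssim\|\nabla_{\mathbb R^3}g\|_{L^2}^2+\|\Delta_{\mathbb R^3}g\|_{L^2}^2\lesssim E[\psi]+E[T\psi].$$
This proves E. ∎

**Decay away from the horizon.** By (21) and D, $\psi^2\lesssim B_{-1}x^{-1}\tau^{-2}$. For $r\ge R$, integration along the cone, together with (7) and (17), gives
$$\phi^2\le\phi^2|_{r=R}+2\Big(\int\psi^2dx\Big)^{1/2}\Big(\int_{r\ge R}r^2(\partial_\rho\phi)^2dx\Big)^{1/2}\lesssim B_{-1}\tau^{-1}.$$
These two bounds give the first estimate of F.

For $x>0$, equation (11) can be solved for $\psi_{k+2}$. By induction, each $\psi_k$ is a finite combination of the functions $T^i\Delta^j\psi$ and $YT^i\Delta^j\psi$, with coefficients smooth in $x>0$. So on $3/2\le r\le R_0$, the integral of $e[\psi_k]$ is bounded by finitely many energies $E[T^i\Delta^j\psi](\tau)$. By the one-dimensional Sobolev inequality, so is $\psi_k^2$. All these energies are $O(\tau^{-2})$ by D.

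**Decay near the horizon.** For $x\le1/2$, the first row of the table is B and D. Inserting these rates in (21) gives the second row, and also the bound for $\psi$ when $\ell\ge1$. The bound when $\ell\ge2$ follows from $\psi^2\lesssim N_0(\tau)\lesssim B_0\tau^{-2}$.

Only the rate $\tau^{-2/3}$ for the spherical mean remains. For spherically symmetric $\psi$, equation (8) reads
$$(2T+DY)\phi'=-\frac{2x}{r^3}(\phi'-\psi).$$
Followed to the past, the integral curves of $2T+DY$ that start in $\{x\le1/2\}$ stay there and reach $\Sigma_0$. Since $2x/r^3\ge0$, the value of $|\phi'|$ along each curve is at most the larger of its initial value and $\sup|\psi|$.

Apply E to $\psi$ and to $T\psi$. We obtain $|\partial_\rho\psi|^2\lesssim\Gamma$ on $\{x\le1/2\}$, where
$$\Gamma=N_0[\psi]+N_0[T\psi]+\sup_{\Sigma_0}|Y\psi|^2.$$
For $x\le\delta\le1/2$, comparison with the value at $x=\delta$ gives
$$|\psi|^2\lesssim\Gamma\delta^2+B_{-1}\delta^{-1}\tau^{-2}.$$
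For $x\ge\delta$ the same bound follows directly from (21) and D. Taking $\delta=\frac12\tau^{-2/3}$ gives $|\psi|^2\lesssim(\Gamma+B_{-1})\tau^{-4/3}$. Adding the part with $\ell\ge1$ completes the proof of F, and of the theorem. ∎
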